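\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\rr}{\tilde r}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Res}{Res}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1. #2}\ }

\title{Optimal coercivity for travelling waves of the Gross--Pitaevskii equation in $\R^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

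\begin{document}
\maketitle

\begin{abstract}
Chiron and Pacherie proved that the linearized energy around the two-vortex travelling wave of small speed $c$ is coercive under three orthogonality conditions, with a constant $K(\beta)c^{2+\beta}$ for every small $\beta>0$. We show that the best constant is $(\pi/\kappa+o(1))c^2$, where $\kappa$ is an explicit integral of the vortex profile. This follows from a two-sided estimate, in a stronger seminorm, for every slow finite energy wave whose modulus is close to that of a product of distant vortices of degree $\pm1$. For $n(n+1)$ vortices at distances of order $1/c$, exactly $n^2+2n$ conditions are needed for coercivity of order $c^2$, and the Morse index lies between $n^2$ and $n^2+2n-2$. For odd perturbations, we also prove coercivity around the energy minimizers of every momentum.
\end{abstract}

\section{Introduction and statement of the results}

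The Gross--Pitaevskii equation in the plane and its energy are
\[
i\partial_t\mathfrak u+\Delta\mathfrak u+(1-|\mathfrak u|^2)\mathfrak u=0,\qquad
E(u)=\frac12\int_{\R^2}|\nabla u|^2+\frac14\int_{\R^2}(1-|u|^2)^2 .
\]
The profile of a travelling wave $\mathfrak u(t,x)=u(x_1,x_2+ct)$ solves
\begin{equation}\tag{TW$_c$}
-ic\partial_2u-\Delta u-(1-|u|^2)u=0,
\end{equation}
and the linearized operator around it is
\[
L_u\varphi=-\Delta\varphi-ic\partial_2\varphi-(1-|u|^2)\varphi+2\Re(\bar u\varphi)u .
\]
A finite energy solution is smooth and bounded, and satisfies $|u|\to1$ and $\nabla u\to0$ at infinity \cite{Gr}. For $c=0$ there are also the vortices $V_{\pm1}(x)=\rho_1(|x|)(x/|x|)^{\pm1}$, which have infinite energy. Their profile satisfies $\rho_1(0)=0$, $\rho_1'>0$ on $[0,\infty)$, $1-\rho_1=O(r^{-2})$ and $\rho_1'=O(r^{-3})$, see \cite[Lemma 2.1]{CP2}.

We identify $\R^2$ with $\C$ and write $x^\perp=ix$ and $\langle f,g\rangle=\int_{\R^2}\Re(f\bar g)$. Dimensions are real unless stated otherwise. A quadratic form and its polarization are denoted by the same letter.

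\subsection{Travelling waves at small speed}

The basic example of a slow wave is a pair of opposite vortices.

\begin{theorem}[{\cite[Theorem 1.1]{CP1}, \cite[Proposition 1.2]{CP2}}]\label{th:branch}
For small $c>0$ there is a $C^1$ branch of finite energy solutions $Q_c$ of $(\mathrm{TW}_c)$, and there is $d_c=(1+o(1))/c$, such that, with $V^d=V_1(\cdot-de_1)V_{-1}(\cdot+de_1)$,
\[
\|Q_c-V^{d_c}\|_{W^{1,\infty}}+\big\|c^2\partial_cQ_c+\partial_dV^d|_{d=d_c}\big\|_{L^\infty}\to0\quad\text{as }c\to0 .
\]
The zeros of $Q_c$ are $a_1=\tilde d_ce_1$ and $a_2=-\tilde d_ce_1$, with $\tilde d_c-d_c\to0$.
\end{theorem}

Chiron and Pacherie proved coercivity and non-degeneracy for this branch in \cite{CP2}. In \cite{CP3} they used this to identify $Q_c$ as the unique minimizer of the energy at fixed large momentum, up to the invariances. Liu and Wei \cite{LW} constructed slow waves with $n(n+1)$ vortices for $n\le34$, and for larger $n$ provided that a certain Adler--Moser polynomial has simple roots. Waves of Morse index at most one are now known to exist for every $c\in(0,\sqrt2)$ \cite{GLQW}. For a single vortex, linear and nonlinear stability estimates are proved in \cite{DFK} and \cite{GPS}.

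\subsection{Coercivity results}

Away from the zeros of a solution $u$ we write
\[
u=\rho e^{i\theta},\qquad v=\nabla\theta+\tfrac c2e_2,\qquad \varphi=u\psi,\qquad\psi=\psi_1+i\psi_2 .
\]
The density associated with $L_u$ is
\[
q(\varphi)=|\nabla\varphi|^2-\Re(ic\,\partial_2\varphi\,\bar\varphi)-(1-|u|^2)|\varphi|^2+2\Re^2(\bar u\varphi).
\]
Where $u\ne0$, it satisfies $q(\varphi)=b(\psi)+\dv F(\psi)$ (see Section \ref{ss:form}), with
\begin{equation}\label{eq:bF}
b(\psi)=\rho^2|\nabla\psi|^2+2\rho^4\psi_1^2+4\rho^2\psi_1\,v\cdot\nabla\psi_2,\qquad
F(\psi)=|\psi|^2\rho\nabla\rho-2\psi_1\psi_2\,\rho^2v .
\end{equation}
Let $\cH_u$ be the space of $\varphi\in H^1_{\rm loc}(\R^2)$ such that $\nabla\psi$ and $\psi_1$ are square integrable near infinity. It contains $H^1(\R^2)$ and $iu$. For $\varphi\in\cH_u$ we set
\begin{equation}\label{eq:B}
B_u(\varphi)=\int_\Omega q(\varphi)-\int_{\partial\Omega}F(\psi)\cdot\nu+\int_{\R^2\setminus\Omega}b(\psi),
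\end{equation}
where $\Omega$ is a smooth bounded open set containing the zeros of $u$, with outer normal $\nu$. The value does not depend on $\Omega$, and it equals $\int q(\varphi)$ if $\varphi\in H^1(\R^2)$. The Morse index $n^-(L_u)$ is the largest dimension of a subspace of $H^1(\R^2)$ on which $B_u$ is negative definite.

The energy space $H_u$ of \cite{CP2} is defined by
\[
\int_{\R^2}|\nabla\varphi|^2+\big|1-|u|^2\big||\varphi|^2+\Re^2(\bar u\varphi)<\infty .
\]
For $u=Q_c$, formula \eqref{eq:B} is the form $B^{\exp}_{Q_c}$ of that paper, written with a sharp cutoff. By \cite[Lemma 6.1]{CP2}, we have $H_{Q_c}\subset\cH_{Q_c}$, and \eqref{eq:B} agrees on $H_{Q_c}$ with the form called $B_{Q_c}$ there.

When $u$ has distant zeros $a_1,\dots,a_N$, we put $\rr=\min_j|x-a_j|$ and use two seminorms:
\begin{align*}
\|\varphi\|_\cC^2&=\int_{\R^2}(|\nabla\psi|^2+\psi_1^2)|u|^4=\int_{\R^2}|u\nabla\varphi-\varphi\nabla u|^2+\Re^2(\bar u\varphi),\\
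\|\varphi\|_*^2&=\sum_{j=1}^N\min_{\gamma\in\R}\|\varphi-i\gamma u\|^2_{H^1(B(a_j,2))}+\int_{\{\rr\ge1\}}|\nabla\psi|^2+\psi_1^2 .
\end{align*}
Both vanish exactly on $\R\,iu$. The first is the coercivity seminorm of \cite{CP2}. The second has no degenerate weight at the zeros. For the slow waves considered below, it bounds both $\|\cdot\|_\cC$ and $|B_u|^{1/2}$ from above.

Near $a_j$, we denote by $\psi^{\neq0}$ the function $\psi$ minus its mean on circles centered at $a_j$. A radius $R>0$ is fixed throughout; it may be the one used in \cite{CP2}.

\subsubsection{The optimal constant for two vortices}

Let $\partial_{c^\perp}Q_c=-x^\perp\cdot\nabla Q_c$ and
\[
\cO(\Phi,\varphi)=\Re\int_{B(a_1,R)\cup B(a_2,R)}\Phi\,\overline{Q_c\psi^{\ne0}} .
\]
The main theorem of \cite{CP2} (Theorem 1.5 there) concerns the functions $\varphi\in H_{Q_c}$ such that
\begin{equation}\label{eq:orth}
\cO(\partial_1Q_c,\varphi)=\cO(\partial_2Q_c,\varphi)=\cO(\partial_cQ_c,\varphi)=0 .
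\end{equation}
It states that $B_{Q_c}(\varphi)\ge K(\beta)c^{2+\beta}\|\varphi\|_\cC^2$ for small $\beta>0$ and $c<c_0(\beta)$, and that $B_{Q_c}(\varphi)\ge K\|\varphi\|^2_\cC$ if also $\cO(\partial_{c^\perp}Q_c,\varphi)=0$. We know of no later improvement of the first bound. We remove the loss $c^\beta$ and find the best constant. It involves
\[
\kappa=\|\partial_1V_1\|_\cC^2=\pi\int_0^\infty\rho_1^4\Big(g'^2+\frac{g^2}{r^2}+g^2+\frac2{r^4}\Big)r\,dr,\qquad g=\frac{\rho_1'}{\rho_1},
\]
where the seminorm is taken around $u=V_1$.

\begin{theorem}\label{th:pair}
There exist $K,c_0>0$ such that, for $0<c<c_0$, every $\varphi\in\cH_{Q_c}$ satisfying \eqref{eq:orth} obeys
\[
B_{Q_c}(\varphi)\ge\Big(\frac\pi\kappa-o_{c\to0}(1)\Big)c^2\|\varphi\|_\cC^2
\qquad\text{and}\qquad B_{Q_c}(\varphi)\ge Kc^2\|\varphi\|_*^2 .
\]
The constant $\pi/\kappa$ is optimal: there is $\varphi_c\in H_{Q_c}$ satisfying \eqref{eq:orth} with
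\[
\|\varphi_c\|_\cC=1,\qquad B_{Q_c}(\varphi_c)=\Big(\frac\pi\kappa+o_{c\to0}(1)\Big)c^2 .
\]
If $\varphi$ satisfies \eqref{eq:orth} and $\cO(\partial_{c^\perp}Q_c,\varphi)=0$, then $B_{Q_c}(\varphi)\ge K\|\varphi\|_*^2$.
\end{theorem}

By \cite[Proposition 1.8]{CP2}, the operator $L_{Q_c}$ on $L^2(\R^2)$ has exactly one negative eigenvalue. Our method gives its size.

\begin{proposition}\label{pr:eig}
The negative eigenvalue of $L_{Q_c}$ is $-(1+o_{c\to0}(1))\,c^2/\ln(1/c)$.
\end{proposition}

\subsubsection{Coercivity for any number of vortices}

These statements come from a result that does not depend on how the wave was constructed.

\begin{definition}
Let $N\ge2$ and $\varepsilon>0$. An \emph{$(N,\varepsilon)$-wave} is a finite energy solution $u$ of $(\mathrm{TW}_c)$, with $0<c\le\varepsilon$, for which there are points $a_1,\dots,a_N$ such that
\[
\ell:=\min_{j\ne k}|a_j-a_k|\ge\frac1\varepsilon,\qquad
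\Big\||u|-\prod_{j=1}^N\rho_1(|\cdot-a_j|)\Big\|_{L^\infty(\R^2)}\le\varepsilon .
\]
\end{definition}

We assume no symmetry, no bound on the energy, nothing about the phase, and no relation between $c$ and the points. For small $\varepsilon$, Lemma \ref{le:zeros} allows us to take for the $a_j$ the zeros of $u$, and we always do so. They have degrees $d_j=\pm1$.

From now on, $K$ and $C$ are positive constants depending only on $N$ and $R$. A term $o(1)$ tends to $0$ with $\varepsilon$, uniformly in the wave and in the perturbation.

The displacement of the vortices caused by $\varphi$ is measured by $\Xi(\varphi)\in(\R^2)^N=\C^N$, where
\[
\Xi_j(\varphi)=\frac1{m_R}\Re\int_{B(a_j,R)}\nabla u\;\overline{u\psi^{\ne0}},\qquad m_R=\int_{B(0,R)}|\partial_1V_1|^2 .
\]
The Hessian of the point vortex energy $-2\pi\sum_{j<k}d_jd_k\ln|a_j-a_k|$ is
\[
\cK_a(\xi)=2\pi\sum_{j<k}d_jd_k\Re\frac{(\xi_j-\xi_k)^2}{(a_j-a_k)^2},\qquad\xi\in\C^N .
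\]

\begin{theorem}\label{th:main}
Let $u$ be an $(N,\varepsilon)$-wave with $\varepsilon$ small enough. There is a real linear map $\xi\mapsto Z_\xi$ from $\C^N$ to $\cH_u\cap H_u$, with
\[
\Xi(Z_\xi)=\xi,\qquad K|\xi|\le\|Z_\xi\|_*\le C|\xi|,\qquad\|Z_\xi\|_\cC^2=(\kappa+o(1))|\xi|^2,
\]
such that every $\varphi\in\cH_u$ satisfies, with $\xi=\Xi(\varphi)$,
\begin{equation}\label{eq:main}
K\|\varphi-Z_\xi\|_*^2-\frac{o(1)}{\ell^2}|\xi|^2\ \le\ B_u(\varphi)-\cK_a(\xi)\ \le\ C\|\varphi-Z_\xi\|_*^2+\frac{o(1)}{\ell^2}|\xi|^2 .
\end{equation}
\end{theorem}

For the Ginzburg--Landau equation in a bounded domain, the reduction to the point vortex energy is classical, see \cite{PR,DKM}. Serfaty \cite{Se} showed, by moving the vortices, that stability passes to the limit. That argument corresponds to the upper bound in \eqref{eq:main} for $\varphi=Z_\xi$, whereas coercivity requires the lower bound for all $\varphi$. The multiplicative writing of the form far from the zeros, and the use of $\psi^{\ne0}$, are taken from \cite{CP2}.

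\subsubsection{Number of orthogonality conditions and Morse index}

When the vortices are at distances of order $1/c$, as for $Q_c$ and the waves of \cite{LW}, the signature of the limiting form can be computed.

\begin{theorem}\label{th:count}
Consider a sequence of $(N,\varepsilon)$-waves with $\varepsilon\to0$ and fixed degrees, such that $ca_j\to p_j$, where $p_1,\dots,p_N$ are distinct. Then $N=n(n+1)$ for an integer $n\ge1$. For small $\varepsilon$ the following hold, with constants that may depend on the $p_j$.
\begin{enumerate}
\item[(i)] There are $n^2+2n$ linear conditions on $\Xi(\varphi)$ under which $B_u(\varphi)\ge Kc^2\|\varphi\|_*^2$. Every subspace of $\cH_u$ of smaller codimension contains a function with $\|\varphi\|_*=1$ and $B_u(\varphi)\le o(c^2)$.
\item[(ii)] Under the $2n^2+2n$ conditions $\Xi(\varphi)=0$, we have $B_u(\varphi)\ge K\|\varphi\|_*^2$. Every subspace of smaller codimension contains a function with $\|\varphi\|_*=1$ and $B_u(\varphi)\le Cc^2$.
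\item[(iii)] $n^2\le n^-(L_u)\le n^2+2n-2$.
\end{enumerate}
\end{theorem}

For $n=1$ we recover the three conditions, the four conditions and the Morse index one of \cite{CP2}. For $n\ge2$ there are $2n-2$ directions, besides the invariances, on which $B_u$ is $o(c^2)$. We do not determine its sign on them.

\subsection{A result without smallness of the speed}

For every $\mathfrak p>0$, the energy has minimizers at fixed momentum $P_2(u)=\frac12\langle i\partial_2u,u-1\rangle=\mathfrak p$. They solve $(\mathrm{TW}_c)$ for some $c\in(0,\sqrt2)$ and are even in $x_1$ after a translation \cite{BGS}. One would like to have coercivity under three conditions around all of them. The question splits into an odd part (one condition) and an even part (two conditions). We settle the odd part.

\begin{theorem}\label{th:odd}
Let $0<c<\sqrt2$, and let $u$ be a nonconstant finite energy solution of $(\mathrm{TW}_c)$, even in $x_1$, with $n^-(L_u)\le1$. There is $K(u)>0$ such that
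\[
B_u(\varphi)\ge K(u)\|\varphi\|_\cC^2
\]
for every $\varphi\in\cH_u$ that is odd in $x_1$ and satisfies $\Re\int_{B(0,R)}\partial_1u\,\bar\varphi=0$. In particular, the odd part of the kernel of $L_u$ in $\cH_u$ is $\R\,\partial_1u$. This applies to every minimizer of every momentum $\mathfrak p>0$.
\end{theorem}

We do not prove the even part when the speed is not small.

\subsection{Plan of the proofs}

In Section \ref{s:waves} we show that the phase of an $(N,\varepsilon)$-wave is close to that of the point vortices. Section \ref{s:form} proves uniform coercivity on $\{\Xi=0\}$.

Section \ref{s:small} contains the main step. We construct functions that move the vortices independently, and whose coupling with any $\varphi$ through $B_u$ is $o(1/\ell)\|\varphi\|_*$. Near each zero they are built from the exact solutions $\partial_1u$, $\partial_2u$ and $iu$ of the linearized equation, so no expansion of $u$ in the cores is needed.

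The small speed results are deduced in Section \ref{s:proofs}, and Theorem \ref{th:odd} is proved in Section \ref{s:odd}. To prove an estimate that is uniform as $\varepsilon\to0$, we often take an arbitrary sequence of waves and extract a subsequence, without writing the index.

\section{Properties of the travelling waves}\label{s:waves}

In polar form, $(\mathrm{TW}_c)$ reads
\begin{equation}\label{eq:polar}
\dv(\rho^2v)=0,\qquad-\Delta\rho+\rho\,\nabla\theta\cdot(\nabla\theta+ce_2)=\rho(1-\rho^2).
\end{equation}
The field $\rho^2v=\Im(\bar u\nabla u)+\frac c2|u|^2e_2$ is smooth and divergence free on all of $\R^2$.

\subsection{Zeros}

\begin{lemma}\label{le:zeros}
For small $\varepsilon$, an $(N,\varepsilon)$-wave has exactly $N$ zeros, one at distance $o(1)$ from each $a_j$. Take them as the new points $a_j$. There are $d_j\in\{\pm1\}$ and $\alpha_j\in\R$ such that $\sum_jd_j=0$ and, for each fixed $D$,
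\begin{equation}\label{eq:core}
\|e^{-i\alpha_j}u(a_j+\cdot)-V_{d_j}\|_{C^2(B(0,D))}=o(1).
\end{equation}
Moreover $\|u\|_{C^2(\R^2)}\le C$, and $\rho\ge K$ on $\{\rr\ge1\}$. For every $\delta>0$ there is $D$ such that, for small $\varepsilon$,
\begin{equation}\label{eq:far}
|1-\rho|+|\nabla u|+|v|\le\delta\quad\text{on }\{\rr\ge D\}.
\end{equation}
\end{lemma}

\begin{proof}
Since $|u|\le2$, elliptic regularity bounds all derivatives of $u$. As $\varepsilon\to0$, any sequence of translates of $u$ therefore has a subsequence converging in $C^\infty_{\rm loc}$ to a solution $u_\infty$ of $(\mathrm{TW}_0)$.

If we translate by points at which $\rr\to\infty$, then $|u_\infty|=1$. Hence $u_\infty$ is harmonic and bounded, so it is constant. This gives \eqref{eq:far}.

If we translate by $a_j$, then $|u_\infty|=\rho_1(|x|)$. Comparing the second equation of \eqref{eq:polar} for $u_\infty$ and for $V_1$ gives $|\nabla\theta_\infty|=1/|x|$. Since $|u_\infty|\sim\rho_1'(0)|x|$ at $0$, the differential of $u_\infty$ at $0$ is invertible. So $u_\infty$ has degree $d_j=\pm1$ on every circle centered at $0$, and on such a circle
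\[
2\pi=\Big|\int\partial_\tau\theta_\infty\Big|\le\int|\nabla\theta_\infty|=2\pi .
\]
Thus $\nabla\theta_\infty=d_jx^\perp/|x|^2$, that is, $u_\infty=e^{i\alpha_j}V_{d_j}$.

The $C^1$ convergence gives exactly one zero near $a_j$. The hypothesis on $|u|$ excludes other zeros and bounds $\rho$ from below. Finally, $u$ has degree $\sum d_j$ on large circles, and this must vanish because $\nabla\theta$ is square integrable near infinity.
\end{proof}

By \eqref{eq:far}, we can fix $D_0\ge2$ such that, for small $\varepsilon$,
\begin{equation}\label{eq:bpos}
b(\psi)\ge\tfrac12(|\nabla\psi|^2+\psi_1^2)\quad\text{on }\{\rr\ge D_0\}.
\end{equation}

\subsection{Estimates away from the zeros}

Let $\theta_j=\arg(x-a_j)$ and $w=\sum_jd_j\nabla\theta_j$. Away from the zeros, $w$ is curl free and divergence free, and $|w|\le N/\rr$. Since $\sum d_j=0$, we have $w=O(|x|^{-2})$ at infinity.

\begin{lemma}\label{le:phase}
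For small $\varepsilon$ and every $s\ge1$,
\[
\int_{\{s\le\rr\le2s\}}|\nabla\theta-w|^2+|\nabla\rho|^2+(1-\rho)^2\le C\Big(\frac1s+c^2\Big).
\]
In particular, $\int_{\{s\le\rr\le2s\}}|\nabla u|^2\le C$.
\end{lemma}

\begin{proof}
We use the weight $\omega=\mu((1+\rr)/s)$, where $\mu(t)=\min(t,1/t)$. It is at least $1/3$ on $\{s\le\rr\le2s\}$, and
\begin{equation}\label{eq:weight}
\omega\le\frac{1+\rr}s,\qquad|\nabla\omega|\le\frac{\omega}{1+\rr},\qquad
\int_{\{\rr\ge1\}}\omega|w|^2\le C,\qquad\int_{\{\rr\ge1\}}\omega|w|^4\le\frac Cs .
\end{equation}

\step1{The operator $\nabla\Delta^{-1}\dv$ is bounded on $L^2(\omega\,dx)$, with norm at most $C$.}
By the weighted inequality for singular integrals \cite{CF}, it suffices to bound the product of the means of $\omega$ and $1/\omega$ on each ball $B(x_0,r)$. If $2r\le1+\rr(x_0)$, then $\omega$ varies by a factor at most $3$ on the ball. Otherwise $1+\rr\le3r$ on the ball, so that
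\[
\Big(\frac{\omega}{\mu(3r/s)}\Big)^{\pm1}\le\frac{3r}{1+\rr}\le\sum_j\frac{3r}{|x-a_j|}.
\]
The mean of the right-hand side is at most $6N$.

\step2{Estimate of the phase.}
On $\{\rr\ge1\}$, the field $\nabla\theta-w$ has no circulation around the zeros, so it is the gradient of a function $\phi$. Extend $\phi$ to the unit discs around the zeros with $|\nabla\phi|\le C$. Since $E(u)<\infty$, we have $\nabla\phi\in L^2(\R^2)$, and $m=1-\rho$ belongs to $H^1(\{\rr>1\})$. Thus
\[
I=\int_{\R^2}\omega|\nabla\phi|^2\qquad\text{and}\qquad J=\int_{\{\rr\ge1\}}\omega(|\nabla m|^2+m^2)
\]
are finite. Set
\[
f=\nabla\phi+\sum_jd_j\mathbf 1_{\{|x-a_j|\ge1\}}\nabla\theta_j+\tfrac c2e_2-\rho^2v .
\]
All terms but the first are divergence free on $\R^2$, so $\Delta\phi=\dv f$. Moreover $|f|\le C$, and $f=(1-\rho^2)v$ on $\{\rr\ge1\}$. Both $f$ and $\nabla\phi$ are in $L^2$, hence $\nabla\phi=\nabla\Delta^{-1}\dv f$. Step 1 gives, for every $D\ge1$,
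\begin{equation}\label{eq:I}
I\le C\sup_{\{\rr\ge D\}}|v|^2\,J+\frac{C(D)}s .
\end{equation}

\step3{Estimate of the modulus.}
By \eqref{eq:polar}, on $\{\rr\ge1\}$,
\[
-\Delta m+\rho(1+\rho)m=h,\qquad|h|=|\rho\nabla\theta\cdot(\nabla\theta+ce_2)|\le C(|\nabla\phi|+|w|^2+c|w|).
\]
Take $D\ge2$ such that $\rho\ge1/2$ on $\{\rr\ge D\}$. Let $\eta$ be a cutoff equal to $0$ on $\{\rr\le D\}$ and to $1$ on $\{\rr\ge D+1\}$. Testing the equation with $\eta\omega m$ gives
\[
\int\eta\omega\Big(|\nabla m|^2+\frac34m^2\Big)\le\int\eta\omega|m|\Big(|h|+\frac12|\nabla m|\Big)+\frac{C(D)}s .
\]
With \eqref{eq:weight} we obtain $J\le C(I+c^2)+C(D)/s$, where $C$ does not depend on $D$. Insert this in \eqref{eq:I}. By \eqref{eq:far}, we can fix $D$ so large that the term in $I$ is absorbed. Then $I+J\le C(1/s+c^2)$.
\end{proof}

\section{Coercivity under $2N$ orthogonality conditions}\label{s:form}

\subsection{Properties of the quadratic form}\label{ss:form}

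Let $u$ be any finite energy solution. We have
\[
q(\varphi)=|\rho\nabla\psi+\psi\nabla\rho+i\rho\psi v|^2-\big(1+\tfrac{c^2}4-\rho^2\big)\rho^2|\psi|^2+2\rho^4\psi_1^2 .
\]
Expanding the square and using \eqref{eq:polar} gives $q=b+\dv F$. The equation also gives
\begin{equation}\label{eq:mult}
\bar u\,L_u(u\psi)=-\dv(\rho^2\nabla\psi)-2i\rho^2v\cdot\nabla\psi+2\rho^4\psi_1 .
\end{equation}
Taking $\Omega$ large in \eqref{eq:B} and integrating by parts, we find
\begin{align}
B_u(h,\varphi)&=\langle L_uh,\varphi\rangle&&\text{for }h\in C_c^\infty,\ \varphi\in\cH_u,\label{eq:weak}\\
B_u(\zeta\Phi)&=\int_{\R^2}|\nabla\zeta|^2|\Phi|^2&&\text{if }L_u\Phi=0\text{ and }\zeta\in C_c^\infty\text{ is real}.\label{eq:cut}
\end{align}
The functions $\partial_1u$, $\partial_2u$ and $iu$ solve $L_u\Phi=0$. The first two are in $H^1(\R^2)$, because $\nabla u$ and $\Delta u$ are in $L^2$.

For $R_0$ large, $\cH_u$ is a Hilbert space for the norm
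\begin{equation}\label{eq:hilbert}
\|\varphi\|_{\cH_u}^2=\|\varphi\|^2_{H^1(B(0,R_0))}+\int_{\{|x|\ge R_0\}}|\nabla\psi|^2+\psi_1^2 ,
\end{equation}
and $B_u$ is continuous on it. Test functions are dense. Indeed, $\psi_1$ is cut off in the usual way. By Poincar\'e's inequality on $\{T\le|x|\le2T\}$, we can make $\psi_2$ constant for $|x|\ge2T$, at a cost that vanishes as $T\to\infty$. A logarithmic cutoff then removes the constant, and we mollify. Consequently $n^-(L_u)$ can be computed in $C_c^\infty$, in $H^1$ or in $\cH_u$. The same argument shows that
\begin{equation}\label{eq:hodge}
\int_{\R^2}G\cdot\nabla f=0\qquad\text{if }G,\nabla f\in L^2(\R^2)\text{ and }\dv G=0 .
\end{equation}

Now let $u$ be an $(N,\varepsilon)$-wave. For $1\le D<\ell/2$ we write
\begin{equation}\label{eq:split}
B_u(\varphi)=\sum_jB_{j,D}(\varphi)+\int_{\{\rr\ge D\}}b(\psi),\qquad
B_{j,D}(\varphi)=\int_{B(a_j,D)}q(\varphi)-\int_{\partial B(a_j,D)}F(\psi)\cdot\nu .
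\end{equation}
Each $B_{j,D}$ is unchanged when a multiple of $iu$ is added to $\varphi$. To see this, we may assume that $\varphi$ is compactly supported in $B(a_j,\ell/2)$. Then $B_u(iu,\varphi)=0$ and $b(i,\psi)=0$, so $B_{j,D}(iu,\varphi)=0$.

Let $\gamma_j$ achieve the $j$-th minimum in $\|\varphi\|_*$, and set
\[
\varphi_j=e^{-i\alpha_j}(\varphi-i\gamma_ju)(a_j+\cdot).
\]

\begin{lemma}\label{le:bounds}
For fixed $D$ and small $\varepsilon$, we have $\|\varphi_j\|_{H^1(B(0,D))}\le C(D)\|\varphi\|_*$. Moreover,
\[
|B_u(\varphi)|^{1/2}+\|\varphi\|_\cC+\|u\psi^{\ne0}\|_{L^2(B(a_j,R))}+|\Xi(\varphi)|\le C\|\varphi\|_* .
\]
If, along a sequence with $\varepsilon\to0$, the functions $e^{-i\alpha_j}\varphi(a_j+\cdot)$ converge in $L^2(B(0,R))$ to $e\cdot\nabla V_{d_j}+i\gamma V_{d_j}$, with $e\in\R^2$ and $\gamma\in\R$, then $\Xi_j(\varphi)\to e$. The same holds with $\varphi_j$ in place of these functions.
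\end{lemma}

\begin{proof}
The first bound is Poincar\'e's inequality for $\psi-i\gamma_j$ on $\{1\le|x-a_j|\le D\}$. The bounds on $B_u$ and $\|\cdot\|_\cC$ follow, since their parts near $a_j$ do not change when $i\gamma_ju$ is subtracted.

For the remaining claims, translate and rotate so that $a_j=0$ and $\alpha_j=0$, and write $V=V_{d_j}$. Since $u(0)=V(0)=0$, \eqref{eq:core} gives $|u-V|\le o(1)|x|$ on $B(0,R)$. Hence $u/V\to1$ uniformly there. Let $\Pi$ be the orthogonal projection of $L^2(B(0,R))$ on the products of $V$ with radial functions. Then
\[
u\psi^{\ne0}=\varphi-\frac uV\,\Pi\Big(\frac Vu\varphi\Big).
\]
This operator vanishes on $iu$ and converges in norm to $1-\Pi$. It remains to note that $\Pi(iV)=iV$, $\Pi(\partial_kV)=0$ and $\Re\int_{B(0,R)}\partial_kV\,\overline{\partial_lV}=m_R\delta_{kl}$.
\end{proof}

\subsection{The case of one vortex}

The definitions of $\cH_V$, $H_V$ and $B_V$ make sense for $V=V_{\pm1}$, with $c=0$. Del Pino, Felmer and Kowalczyk \cite{DFK} proved that $\int_{\R^2}q(\varphi)\ge0$ on $H_V$, with equality only on the span of $\partial_1V$ and $\partial_2V$. We need this in the larger space (compare \cite[Proposition 1.3]{CP2}).

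\begin{lemma}\label{le:one}
The form $B_V$ is nonnegative on $\cH_V$, and vanishes only on the span of $\partial_1V$, $\partial_2V$ and $iV$.
\end{lemma}

\begin{proof}
Write $\psi=\psi^0+\psi^{\ne0}$, with $\psi^0$ radial. The form is invariant under rotations of the variable of $\psi$, so $B_V(\varphi)=B_V(V\psi^0)+B_V(V\psi^{\ne0})$. On circles centered at $0$ we have $F(\psi)\cdot\nu=\rho_1\rho_1'|\psi|^2$.

By Wirtinger's inequality, $\psi^{\ne0}/|x|$ is square integrable near infinity. Hence $V\psi^{\ne0}\in H_V$, and its boundary term in \eqref{eq:B} tends to $0$ along a sequence of large discs. Thus $B_V(V\psi^{\ne0})=\int q(V\psi^{\ne0})$, and \cite{DFK} applies.

Since $V\psi^0\in H^1_{\rm loc}$, its angular derivative gives $\int_0^1|\rho_1\psi^0|^2\,dr/r<\infty$. Its boundary term on a small disc of radius $r$ is $O(|\rho_1\psi^0|^2(r))$, so it tends to $0$ along a sequence $r\to0$. As $v\cdot\nabla\psi^0=0$, we get
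\[
B_V(V\psi^0)=\int_{\R^2}\rho_1^2|\nabla\psi^0|^2+2\rho_1^4\Re^2(\psi^0).
\]
This vanishes only if $\psi^0$ is an imaginary constant.
\end{proof}

\subsection{Uniform coercivity}

\begin{proposition}\label{pr:uniform}
For small $\varepsilon$, if $\varphi\in\cH_u$ and $\Xi(\varphi)=0$, then $B_u(\varphi)\ge K\|\varphi\|_*^2$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence with $\varepsilon\to0$, fixed degrees, $\|\varphi\|_*=1$, $\Xi(\varphi)=0$ and $\limsup B_u(\varphi)\le0$. By Lemma \ref{le:bounds}, we may assume that $\varphi_j\rightharpoonup\varphi_j^\infty$ in $H^1_{\rm loc}$. Lower semicontinuity shows that $\varphi_j^\infty\in\cH_{V_{d_j}}$.

For fixed $D\ge D_0$, \eqref{eq:bpos} and \eqref{eq:split} give
\begin{equation}\label{eq:contra}
\sum_jB_{j,D}(\varphi-i\gamma_ju)+\frac12\int_{\{\rr\ge D\}}|\nabla\psi|^2+\psi_1^2\le o(1).
\end{equation}
In $B_{j,D}$, the term $\int|\nabla\varphi_j|^2$ is lower semicontinuous. All other terms converge, by \eqref{eq:core}, Rellich's theorem and the compactness of the trace. Passing to the limit and then letting $D\to\infty$, we obtain $\sum_jB_{V_{d_j}}(\varphi_j^\infty)\le0$.

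By Lemma \ref{le:one}, $\varphi_j^\infty=e\cdot\nabla V_{d_j}+i\gamma V_{d_j}$. Lemma \ref{le:bounds} gives $e=0$. By the choice of $\gamma_j$, the limit $\varphi_j^\infty$ is orthogonal to $iV_{d_j}$ in $H^1(B(0,2))$, so $\gamma=0$.

All the limits are therefore zero, and \eqref{eq:contra} with $D=D_0$ becomes
\[
\sum_j\int_{B(0,D_0)}|\nabla\varphi_j|^2+\frac12\int_{\{\rr\ge D_0\}}|\nabla\psi|^2+\psi_1^2\to0 .
\]
Since also $\varphi_j\to0$ in $L^2(B(0,D_0))$, this contradicts $\|\varphi\|_*=1$.
\end{proof}

\section{Construction and properties of the $2N$ small directions}\label{s:small}

Fix a smooth radial function $\zeta$, equal to $1$ on $B(0,1/8)$ and supported in $B(0,1/4)$. Let $\zeta_j=\zeta((\cdot-a_j)/\ell)$. The gradients of these cutoffs are supported in $A=\{\ell/8\le\rr\le\ell/4\}$. By \eqref{eq:far} and Lemma \ref{le:phase},
\begin{equation}\label{eq:A}
\|\nabla\theta-w\|_{L^2(A)}+\|1-\rho\|_{H^1(A)}+\|1-\rho\|_{L^\infty(A)}+\|v\|_{L^\infty(A)}=o(1),\qquad\|w\|_{L^2(A)}\le C .
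\end{equation}

For $\xi\in(\R^2)^N$ we define
\[
\Theta=\sum_kd_k\,\xi_k\cdot\nabla\theta_k,\qquad h_j=\xi_j\cdot w,\qquad\chi=\Theta-\sum_j\zeta_jh_j,
\]
and
\begin{equation}\label{eq:Y}
Y_\xi=\sum_j\zeta_j\,\xi_j\cdot\nabla u+i\chi u .
\end{equation}
The sum moves the vortices. The last term adjusts the variation of the phase so that, to leading order, it equals the harmonic function $\Theta$.

We have $\chi=\sum_kd_k(\xi_k-\sum_j\zeta_j\xi_j)\cdot\nabla\theta_k$, and the $k$-th term vanishes on $B(a_k,\ell/8)$. Hence $\chi$ is smooth on $\R^2$, and
\begin{equation}\label{eq:chi}
|\chi|\le\frac{C|\xi|}{\ell+\rr},\qquad|\nabla\chi|\le\frac{C|\xi|}{(\ell+\rr)^2},\qquad
-\Delta\chi=\sum_j(2\nabla\zeta_j\cdot\nabla h_j+h_j\Delta\zeta_j).
\end{equation}
Outside a compact set, $Y_\xi=i\chi u$. Since $E(u)<\infty$, it follows that $Y_\xi\in\cH_u\cap H_u$.

\begin{proposition}\label{pr:Y}
For $\xi\in\C^N$ and $\varphi\in\cH_u$,
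\begin{gather}
|B_u(Y_\xi,\varphi)|\le\frac{o(1)}\ell|\xi|\,\|\varphi\|_*,\label{eq:Y1}\\
B_u(Y_\xi)=\cK_a(\xi)+\frac{o(1)}{\ell^2}|\xi|^2,\label{eq:Y2}\\
\|Y_\xi\|_*\le C|\xi|,\qquad\|Y_\xi\|_\cC^2=(\kappa+o(1))|\xi|^2,\qquad|\Xi(Y_\xi)-\xi|\le o(1)|\xi| .\label{eq:Y3}
\end{gather}
\end{proposition}

\begin{proof}
We take $|\xi|=1$ and write $\Phi_j=\xi_j\cdot\nabla u$.

\step1{The term $i\chi u$.}
We claim that
\begin{equation}\label{eq:Bchi}
B_u(i\chi u,\varphi)=\int_{\R^2}\rho^2\nabla\chi\cdot(\nabla\psi_2+2\psi_1v).
\end{equation}
We have $\rho^2|\nabla\psi|+\rho^2|\psi||v|\le C(|\nabla\varphi|+|\varphi|)$, so it suffices to consider $\varphi$ smooth near the zeros. In that case $F(i\chi,\psi)=\chi(\psi_2\rho\nabla\rho-\psi_1\rho^2v)$ is bounded there. Shrinking $\Omega$ to the zeros in \eqref{eq:B} gives \eqref{eq:Bchi}.

By \eqref{eq:chi}, $\|\nabla\chi\|_{L^2}\le C/\ell$ and $\|\nabla\chi\|_{L^2(\{\rr\le\sqrt\ell\})}\le C\ell^{-3/2}$. With \eqref{eq:far}, this yields
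\begin{equation}\label{eq:chi2}
\|(1-\rho^2)\nabla\chi\|_{L^2(\R^2)}+\|v\cdot\nabla\chi\|_{L^2(\{\rr\ge1\})}=o(1/\ell).
\end{equation}
The integrand in \eqref{eq:Bchi} is unchanged when $i\gamma_ju$ is subtracted from $\varphi$. The unit discs around the zeros therefore contribute $O(\ell^{-2})\|\varphi\|_*$.

Extend $\psi_2$ from $\{\rr\ge1\}$ to a function $f$ on $\R^2$ with $\|\nabla f\|_{L^2}\le C\|\varphi\|_*$. We obtain
\begin{equation}\label{eq:S1}
B_u(i\chi u,\varphi)=\int_{\R^2}\nabla\chi\cdot\nabla f+o(1/\ell)\|\varphi\|_* .
\end{equation}

\step2{The terms $\zeta_j\Phi_j$.}
Write $\Phi_j=u\sigma$, with $\sigma_1=\xi_j\cdot\nabla\rho/\rho$ and $\sigma_2=\xi_j\cdot\nabla\theta$. Since $L_u\Phi_j=0$, the function $L_u(\zeta_j\Phi_j)$ is supported in $A$. By \eqref{eq:mult},
\[
\bar u\,L_u(\zeta_j\Phi_j)=-\dv(\rho^2\sigma\nabla\zeta_j)-\rho^2\nabla\zeta_j\cdot\nabla\sigma-2i\rho^2\sigma\,v\cdot\nabla\zeta_j .
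\]
The field $S=\rho^2v-\frac c2e_2$ is divergence free, and $\rho^2\nabla\sigma_2+2\rho^2\sigma_1v=(\xi_j\cdot\nabla)S$. Moreover,
\begin{equation}\label{eq:divid}
\nabla\zeta_j\cdot(\xi_j\cdot\nabla)S=\dv\big((S\cdot\nabla\zeta_j)\xi_j-(\xi_j\cdot\nabla\zeta_j)S\big).
\end{equation}
The imaginary part of $\bar uL_u(\zeta_j\Phi_j)$ is therefore $-\dv G_j$, where
\[
G_j=\rho^2\sigma_2\nabla\zeta_j+(S\cdot\nabla\zeta_j)\xi_j-(\xi_j\cdot\nabla\zeta_j)S .
\]
From \eqref{eq:weak} and an integration by parts,
\begin{equation}\label{eq:S2}
B_u(\zeta_j\Phi_j,\varphi)=\int_AG_j\cdot\nabla\psi_2
+\int_A\Big(\sigma_1\big(\rho^2\nabla\zeta_j\cdot\nabla\psi_1+\dv(\rho^2\psi_1\nabla\zeta_j)\big)+2\rho^2\sigma_2\psi_1\,v\cdot\nabla\zeta_j\Big).
\end{equation}
By \eqref{eq:A}, the second integral is bounded by
\[
\frac C\ell\big(\|\nabla\rho\|_{L^2(A)}+\|v\|_{L^\infty(A)}\|\nabla\theta\|_{L^2(A)}\big)\|\psi_1\|_{H^1(A)}\le o(1/\ell)\|\varphi\|_* .
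\]
Also, $S-w=\rho^2(\nabla\theta-w)-(1-\rho^2)(w+\frac c2e_2)$ and $\rho^2\sigma_2-h_j$ are $o(1)$ in $L^2(A)$. Hence
\begin{equation}\label{eq:G0}
\|G_j-G_j^0\|_{L^2}=o(1/\ell),\qquad G_j^0=h_j\nabla\zeta_j+(w\cdot\nabla\zeta_j)\xi_j-(\xi_j\cdot\nabla\zeta_j)w .
\end{equation}

\step3{Proof of \eqref{eq:Y1}.}
Identity \eqref{eq:divid} holds with $w$ in place of $S$, and $(\xi_j\cdot\nabla)w=\nabla h_j$. Thus $\dv G_j^0=2\nabla\zeta_j\cdot\nabla h_j+h_j\Delta\zeta_j$. By \eqref{eq:chi}, the square integrable field
\[
G=\nabla\chi+\sum_jG_j^0
\]
is divergence free on $\R^2$. Steps 1 and 2 give
\[
B_u(Y_\xi,\varphi)=\int_{\R^2}G\cdot\nabla f+o(1/\ell)\|\varphi\|_*,
\]
and the integral vanishes by \eqref{eq:hodge}.

\step4{Proof of \eqref{eq:Y2}.}
The functions $\zeta_j\Phi_j$ have disjoint supports. By \eqref{eq:cut} and \eqref{eq:A},
\[
B_u(\zeta_j\Phi_j)=\int h_j^2|\nabla\zeta_j|^2+o(\ell^{-2}).
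\]
By \eqref{eq:Bchi} and \eqref{eq:chi2}, $B_u(i\chi u)=\int|\nabla\chi|^2+o(\ell^{-2})$. By \eqref{eq:S2}, \eqref{eq:G0} and $\int G\cdot\nabla\chi=0$,
\[
\sum_jB_u(\zeta_j\Phi_j,i\chi u)=\sum_j\int G_j\cdot\nabla\chi=-\int|\nabla\chi|^2+o(\ell^{-2}).
\]
Therefore
\begin{equation}\label{eq:BY}
B_u(Y_\xi)=\sum_j\int h_j^2|\nabla\zeta_j|^2-\int|\nabla\chi|^2+o(\ell^{-2}).
\end{equation}
Multiply the last equation of \eqref{eq:chi} by $\chi$, which equals $\Theta-\zeta_jh_j$ on the support of $\nabla\zeta_j$. Integrating by parts,
\[
\int|\nabla\chi|^2=\sum_j\int h_j^2|\nabla\zeta_j|^2+\sum_j\int\nabla\zeta_j\cdot(\Theta\nabla h_j-h_j\nabla\Theta).
\]
The field $\Theta\nabla h_j-h_j\nabla\Theta$ is divergence free away from the zeros, and $\Theta=h_j+\chi$ near $a_j$. For any small $r$, the main term of \eqref{eq:BY} is thus
\[
\sum_j\int_{\partial B(a_j,r)}(\chi\,\partial_\nu h_j-h_j\,\partial_\nu\chi).
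\]
With $y=x-a_j$, the function $h_j$ is $-d_j\,\xi_j^\perp\cdot y/|y|^2$ plus a smooth function. Letting $r\to0$, the $j$-th integral equals $2\pi d_j\,\xi_j^\perp\cdot\nabla\chi(a_j)$.

In complex notation, $\chi(z)=\Im\sum_{k\ne j}d_k(\xi_k-\xi_j)/(z-a_k)$ near $a_j$. Hence
\[
\xi_j^\perp\cdot\nabla\chi(a_j)=\Re\sum_{k\ne j}d_k\frac{\xi_j(\xi_j-\xi_k)}{(a_j-a_k)^2}.
\]
Multiplying by $2\pi d_j$ and summing over $j$ gives $\cK_a(\xi)$.

\step5{Proof of \eqref{eq:Y3}.}
Fix $D\ge D_0$ and let $\tilde\zeta_j=\zeta_j\,(1-\zeta((\cdot-a_j)/(8D)))$. This function vanishes on $\{\rr\le D\}$ and equals $\zeta_j$ on $\{\rr\ge2D\}$. By \eqref{eq:cut} and Lemma \ref{le:phase},
\[
\int b(\tilde\zeta_j\Phi_j/u)=B_u(\tilde\zeta_j\Phi_j)=\int|\nabla\tilde\zeta_j|^2|\Phi_j|^2\le C(D^{-2}+\ell^{-2}).
\]
In view of \eqref{eq:bpos} and $\|\nabla\chi\|_{L^2}\le C/\ell$, the region $\{\rr\ge2D\}$ contributes at most $C(D^{-2}+\ell^{-2})$ to $\|Y_\xi\|_*^2$ and to $\|Y_\xi\|_\cC^2$.

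On each fixed disc, \eqref{eq:core} and \eqref{eq:chi} show that $e^{-i\alpha_j}Y_\xi(a_j+\cdot)-\xi_j\cdot\nabla V_{d_j}$ is $o(1)$ in $C^1$. By rotation invariance, $\|\xi_j\cdot\nabla V_{d_j}\|_\cC^2=\kappa|\xi_j|^2$. Letting $\varepsilon\to0$ and then $D\to\infty$ gives the first two claims. The third follows from Lemma \ref{le:bounds}.
\end{proof}

\section{Proof of Theorem \ref{th:main} and of its consequences}\label{s:proofs}

\subsection{Proof of Theorem \ref{th:main}}

By \eqref{eq:Y3}, the map $M:\xi\mapsto\Xi(Y_\xi)$ is $\mathrm{Id}+o(1)$. Set $Z_\xi=Y_{M^{-1}\xi}$, so that $\Xi(Z_\xi)=\xi$. The coefficients of $\cK_a$ are $O(\ell^{-2})$, so Proposition \ref{pr:Y} holds for $Z_\xi$ as well. The bound $|\xi|\le C\|Z_\xi\|_*$ comes from Lemma \ref{le:bounds}.

Given $\varphi$, let $\xi=\Xi(\varphi)$ and $\varphi^*=\varphi-Z_\xi$. Then
\[
|B_u(\varphi)-\cK_a(\xi)-B_u(\varphi^*)|\le o(1)\Big(\frac{|\xi|^2}{\ell^2}+\frac{|\xi|}\ell\|\varphi^*\|_*\Big)\le o(1)\Big(\frac{|\xi|^2}{\ell^2}+\|\varphi^*\|_*^2\Big).
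\]
Since $\Xi(\varphi^*)=0$, Proposition \ref{pr:uniform} and Lemma \ref{le:bounds} give $K\|\varphi^*\|_*^2\le B_u(\varphi^*)\le C\|\varphi^*\|_*^2$. This proves \eqref{eq:main}. \qed

\subsection{Proof of Theorem \ref{th:pair}}

By Theorem \ref{th:branch}, $Q_c$ is a $(2,\varepsilon)$-wave with $\varepsilon\to0$ as $c\to0$, and
\begin{equation}\label{eq:K2}
\ell=\frac{2+o(1)}c,\qquad\cK_a(\xi)=-\frac{2\pi}{\ell^2}\Re\big((\xi_1-\xi_2)^2\big).
\end{equation}
The same theorem gives
\[
c^2\partial_cQ_c=\pm\partial_1Q_c+o(1),\qquad c\,\partial_{c^\perp}Q_c=\mp\partial_2Q_c+o(1),
\]
uniformly on $B(a_1,R)$ (upper signs) and on $B(a_2,R)$ (lower signs).

Let $\xi=\Xi(\varphi)$ and $\varphi^*=\varphi-Z_\xi$. The first two conditions in \eqref{eq:orth} mean exactly that $\xi_1+\xi_2=0$. Assume this, and write $\xi_1=t_1+it_2$. By Lemma \ref{le:bounds},
\begin{equation}\label{eq:cond}
\cO(c^2\partial_cQ_c,\varphi)=2m_Rt_1+o(1)\|\varphi\|_*,\qquad
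\cO(c\,\partial_{c^\perp}Q_c,\varphi)=-2m_Rt_2+o(1)\|\varphi\|_* .
\end{equation}
Since $\|\varphi\|_*\le C|\xi|+\|\varphi^*\|_*$, the third condition gives $|t_1|\le o(1)(|\xi|+\|\varphi^*\|_*)$. Now $\cK_a(\xi)=4\pi\ell^{-2}(|\xi|^2-4t_1^2)$, so \eqref{eq:main} yields
\begin{equation}\label{eq:two}
B_{Q_c}(\varphi)\ge(\pi-o(1))c^2|\xi|^2+K\|\varphi^*\|_*^2 .
\end{equation}
This implies $B_{Q_c}(\varphi)\ge Kc^2\|\varphi\|_*^2$. By the Cauchy--Schwarz inequality, it also implies
\[
\|\varphi\|_\cC^2\le\big((\sqrt\kappa+o(1))|\xi|+C\|\varphi^*\|_*\big)^2\le\Big(\frac{\kappa+o(1)}{\pi c^2}+C\Big)B_{Q_c}(\varphi),
\]
which is the first inequality of the theorem.

If the fourth condition holds too, \eqref{eq:cond} gives $|\xi|\le o(1)\|\varphi^*\|_*$. Then \eqref{eq:two} gives $B_{Q_c}(\varphi)\ge K\|\varphi\|_*^2$.

For the optimality, take $\varphi=Z_\xi\in H_{Q_c}$ with $\xi=(t+i,-t-i)$. By \eqref{eq:cond}, $\cO(c^2\partial_cQ_c,\varphi)$ is an affine function of $t\in\R$, with slope $2m_R+o(1)$ and value $o(1)$ at $t=0$. It vanishes for some $t=o(1)$. For this $t$, the conditions \eqref{eq:orth} hold, and
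\[
B_{Q_c}(\varphi)=(2\pi+o(1))c^2,\qquad\|\varphi\|_\cC^2=2\kappa+o(1).
\]
Normalizing $\varphi$ gives $\varphi_c$. \qed

\subsection{Proof of Proposition \ref{pr:eig}}

The eigenvalue is the infimum of $B_{Q_c}(\varphi)/\|\varphi\|_{L^2}^2$ over $H^1\setminus\{0\}$. Let $A_j=\{\ln\ell\le|x-a_j|\le\ell/8\}$. On this annulus $\rho=1+o(1)$ and $|w-d_j\nabla\theta_j|\le C/\ell$.

Sum Lemma \ref{le:phase} over $s=2^k\le\ell$. Since $c^2\ln\ell\to0$, the functions $\nabla\theta-w$ and $\nabla\rho$ are bounded in $L^2(A_j)$. With \eqref{eq:Y} and \eqref{eq:chi}, we get
\begin{equation}\label{eq:L2}
\Big\|\frac{Y_\xi}{Q_c}-id_j\,\xi_j\cdot\nabla\theta_j\Big\|_{L^2(A_j)}\le C|\xi|,\qquad
\|\xi_j\cdot\nabla\theta_j\|^2_{L^2(A_j)}=(\pi+o(1))|\xi_j|^2\ln\ell .
\end{equation}

\step1{Lower bound.}
Suppose that $B_{Q_c}(\varphi)<0$, and write $\xi=\Xi(\varphi)$ and $\varphi=Z_\xi+Q_c\psi^*$. By \eqref{eq:main} and \eqref{eq:K2},
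\[
B_{Q_c}(\varphi)\ge-(\pi+o(1))c^2|\xi|^2,\qquad\|Q_c\psi^*\|_*\le Cc|\xi| .
\]
Wirtinger's inequality gives $\|(\psi^*)^{\ne0}\|_{L^2(A_j)}\le\ell\|\nabla\psi^*\|_{L^2(A_j)}\le C|\xi|$. The function $\xi_j\cdot\nabla\theta_j$ has zero mean on circles centered at $a_j$. So \eqref{eq:L2}, applied to $M^{-1}\xi$, gives
\[
\|\varphi\|_{L^2}^2\ge(1-o(1))\sum_j\|\psi^{\ne0}\|_{L^2(A_j)}^2\ge(\pi-o(1))|\xi|^2\ln\ell .
\]
The quotient is therefore at least $-(1+o(1))c^2/\ln\ell$.

\step2{Upper bound.}
Take $\xi=(1,-1)$ and $\varphi=Y_\xi-i\tilde\chi Q_c$, where $\tilde\chi=(1-\zeta(x/(\ell\ln\ell)))\chi$. Then $\varphi\in C_c^\infty$, and $\|i\tilde\chi Q_c\|_*=o(c)$ by \eqref{eq:chi}. Proposition \ref{pr:Y} and Lemma \ref{le:bounds} give $B_{Q_c}(\varphi)=-(2\pi+o(1))c^2$.

By Lemma \ref{le:phase} and \eqref{eq:chi}, the integral of $|\varphi|^2$ outside $A_1\cup A_2$ is $O(\ln\ln\ell)$. Thus \eqref{eq:L2} gives $\|\varphi\|_{L^2}^2=(2\pi+o(1))\ln\ell$. As $\ln\ell\sim\ln(1/c)$, the proof is complete. \qed

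\subsection{Proof of Theorem \ref{th:count}}

Here $\ell$ is comparable to $1/c$, and $\cK_a=c^2(\cK_p+o(1))$. We first check that the limiting points form a translating configuration.

\begin{lemma}\label{le:balance}
For every $j$, $\displaystyle\frac12+\sum_{k\ne j}\frac{d_k}{p_j-p_k}=0$.
\end{lemma}

\begin{proof}
The function $U=ue^{icx_2/2}$ solves $-\Delta U=(1+\frac{c^2}4-|U|^2)U$. Hence the tensor
\[
T_{kl}=\Re(\partial_kU\,\overline{\partial_lU})-\Big(\frac12|\nabla U|^2+\frac14\big(1+\tfrac{c^2}4-\rho^2\big)^2\Big)\delta_{kl}
\]
is divergence free, and $\int T\nabla\zeta_j=0$.

Let $v^0=w+\frac c2e_2$ and $T^0=v^0\otimes v^0-\frac12|v^0|^2\mathrm{Id}$. By \eqref{eq:A} and $|A|=O(c^{-2})$, we have $\|T-T^0\|_{L^1(A)}=o(1)$. So $\int T^0\nabla\zeta_j=o(c)$.

Now $v^0_1-iv^0_2=-iW_a$, with $W_a(z)=\frac c2+\sum_kd_k/(z-a_k)$. The complex conjugate of $\int T^0\nabla\zeta_j$ is therefore
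\[
-\int W_a^2\,\partial_{\bar z}\zeta_j=\pi\Res_{a_j}W_a^2=2\pi d_j\Big(\frac c2+\sum_{k\ne j}\frac{d_k}{a_j-a_k}\Big).
\]
Divide by $c$ and pass to the limit.
\end{proof}

These configurations are described by Adler--Moser polynomials, and the relation $N=n(n+1)$ is classical, see \cite{Cl}. Liu and Wei \cite{LW} obtain $n$ complex null directions by varying the parameters of the polynomials, and study non-degeneracy by Darboux transformations. We give a direct proof of the rank statement that we need, using the recursion operator of the modified KdV hierarchy.

\begin{lemma}\label{le:rank}
We have $N=n(n+1)$ for some $n\ge1$. The form $\cK_p$ has $n^2$ positive, $n^2$ negative and $2n$ zero eigenvalues.
\end{lemma}

\begin{proof}
The form $\cK_p$ is the real part of a complex quadratic form. If the latter has rank $r$, then $\cK_p$ has $r$ positive and $r$ negative eigenvalues. So we must compute the complex dimension of the space of solutions of
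\begin{equation}\label{eq:rad}
\sum_{k\ne j}d_k\frac{\xi_j-\xi_k}{(p_j-p_k)^2}=0,\qquad j=1,\dots,N .
\end{equation}

\step1{Reformulation with rational functions.}
Set
\[
W=\frac12+\sum_k\frac{d_k}{z-p_k},\qquad h=\sum_k\frac{d_k\xi_k}{(z-p_k)^2},\qquad g=\sum_k\frac{\xi_k}{(z-p_k)^2}.
\]
With $y=z-p_j$, Lemma \ref{le:balance} gives expansions
\[
W=\frac{d_j}y+W_1y+W_2y^2+O(y^3),\qquad h=\frac{d_j\xi_j}{y^2}+h_0+O(y).
\]
The $j$-th equation of \eqref{eq:rad} reads $h_0+\xi_jW_1=0$, that is, $\Res_{p_j}(Wh)=0$. The solutions thus correspond to the complex vector space $\mathcal N$ of those $h$ in the span of the $(z-p_k)^{-2}$ for which $Wh$ has no residues. Comparing principal parts and values at infinity, we find
\begin{equation}\label{eq:W2}
W^2=\frac14+\sum_k\frac1{(z-p_k)^2},\qquad g'=-2Wh\quad\text{for }h\in\mathcal N .
\end{equation}

\step2{A linear map of $\mathcal N$ into itself.}
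For $h\in\mathcal N$, let $f=h'+2Wg$. The expansions show that $f$ has at most simple poles. It vanishes at infinity, so $f'$ is in the span of the $(z-p_k)^{-2}$. Derivatives have no residues, so at $p_j$
\[
\Res(Wf')=-\Res\big(W'h'+(W^2)'g\big)=\Res\big((W''-2W^3)h\big).
\]
Since $W''-2W^3=-6W_1/y-4W_2-6d_jW_1^2y+O(y^2)$, this residue is $-6W_1(h_0+\xi_jW_1)=0$. Hence
\[
\mathcal Rh:=f'+h=h''+2W'g-(4W^2-1)h\in\mathcal N .
\]

\step3{Orders at infinity.}
By \eqref{eq:W2}, $W=\frac12+Nz^{-2}+O(z^{-3})$. Suppose that $h\in\mathcal N$ has order $m\ge2$ at infinity, say $h=z^{-m}+O(z^{-m-1})$. Then $g=z^{1-m}/(m-1)+O(z^{-m})$, and
\[
\mathcal Rh=\frac m{m-1}(m^2-1-4N)\,z^{-m-2}+O(z^{-m-3}).
\]
Thus $m+2$ is also an order occurring in $\mathcal N$, unless $m^2=4N+1$. The number of orders that occur equals $\dim_\C\mathcal N$, which is finite. So $\sqrt{4N+1}-m$ is a nonnegative even integer for every order $m$.

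The function $-W'\in\mathcal N$, which corresponds to $\xi=(1,\dots,1)$, has order $3$. Therefore $4N+1=(2n+1)^2$ with $n\ge1$, and the orders are exactly $3,5,\dots,2n+1$. We conclude that $\dim_\C\mathcal N=n$ and $r=N-n=n^2$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{th:count}]
Let $E^+$, $E^0$ and $E^-$ be the positive, null and negative spectral subspaces of $\cK_p$. By \eqref{eq:main}, $B_u(\varphi)\ge Kc^2\|\varphi\|_*^2$ on the space $\mathcal S=\{\Xi(\varphi)\in E^+\}$, whose codimension is $n^2+2n$.

A subspace of smaller codimension contains some $Z_\xi$ with $0\ne\xi\in E^0\oplus E^-$, and then $B_u(Z_\xi)\le o(c^2)\|Z_\xi\|_*^2$. This proves (i). Part (ii) follows in the same way from Proposition \ref{pr:uniform} and the bound $B_u(Z_\xi)\le Cc^2\|Z_\xi\|_*^2$.

The form $B_u$ is negative definite on $\{Z_\xi:\xi\in E^-\}$, so $n^-(L_u)\ge n^2$. Conversely, suppose that it is negative definite on a subspace of $H^1$ of dimension $k$. Adding $\partial_1u$ and $\partial_2u$, we get a subspace of $H^1$ of dimension $k+2$ on which $B_u\le0$. Since $iu\notin H^1$, this subspace meets $\mathcal S$ only at $0$. Hence $k+2\le n^2+2n$.
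\end{proof}

\section{Coercivity for odd perturbations at any speed}\label{s:odd}

We prove Theorem \ref{th:odd}. Cutting along a line and then using unique continuation is an idea of Lopes \cite{Lo}, applied in \cite{BGS} to the symmetry of minimizers. Here we apply it to the quadratic form.

For an odd $\varphi\in\cH_u$, let $\varphi_\pm=\varphi\mathbf 1_{\{\pm x_1>0\}}$. These functions are in $\cH_u$, because $\varphi$ has zero trace on $\{x_1=0\}$. Take for $\Omega$ in \eqref{eq:B} a disc centered at $0$. Since $u$ is even in $x_1$,
\begin{equation}\label{eq:half}
B_u(\varphi_+)=B_u(\varphi_-)=\tfrac12B_u(\varphi),\qquad B_u(\varphi_+,\varphi_-)=0 .
\end{equation}

\step1{The form is nonnegative on odd functions.}
If $B_u(\varphi)<0$, then $B_u$ is negative definite on the plane spanned by $\varphi_+$ and $\varphi_-$. This contradicts $n^-(L_u)\le1$.

\step2{Its odd zeros are the multiples of $\partial_1u$.}
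By Step 1, the odd functions with $B_u(\varphi)=0$ form a vector space. It contains $\partial_1u$, which is nonzero because $u$ is nonconstant and has finite energy. Suppose that it contains two independent functions $\varphi^1$ and $\varphi^2$.

The linear forms $B_u(\varphi^1_+,\cdot)$ and $B_u(\varphi^2_+,\cdot)$ on $C_c^\infty$ are independent. Otherwise, by \eqref{eq:weak}, a nontrivial combination $\varphi_+$ of $\varphi^1_+$ and $\varphi^2_+$ solves $L_u\varphi_+=0$ in $\R^2$. It is then smooth, satisfies $|\Delta\varphi_+|\le C(u)(|\nabla\varphi_+|+|\varphi_+|)$, and vanishes on a half-plane. Unique continuation \cite{Ar} gives $\varphi_+=0$, which is false.

We can therefore choose $h^1,h^2\in C_c^\infty$ with $B_u(\varphi_+^k,h^l)=\delta_{kl}$. By \eqref{eq:half}, $B_u$ vanishes on the span of $\varphi^1_+$ and $\varphi^2_+$. So, for $t\in\R^2$,
\[
B_u\Big(\sum_{k=1}^2t_k(\varphi_+^k-\tau h^k)\Big)=-2\tau|t|^2+O(\tau^2)|t|^2 .
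\]
For small $\tau>0$ this is negative definite, which again contradicts $n^-(L_u)\le1$.

\step3{Coercivity.}
At infinity, the coefficients of $b$ converge to those of $|\nabla\psi|^2+2\psi_1^2+2c\,\psi_1\partial_2\psi_2$. This expression is positive definite in $(\nabla\psi,\psi_1)$ because $c<\sqrt2$. Take $\Omega=B(0,R_0)$ with $R_0$ large. Then $B_u$ is the sum of a form equivalent to \eqref{eq:hilbert} and of a sequentially weakly continuous form.

Suppose that a sequence of odd functions satisfies the orthogonality condition, $\|\varphi\|_{\cH_u}=1$ and $B_u(\varphi)\to0$. Any weak limit has $B_u\le0$, so it is a multiple of $\partial_1u$. By unique continuation, $\partial_1u$ does not vanish identically on $B(0,R)$, so the orthogonality condition forces the limit to be $0$. The weakly continuous part then tends to $0$, and so does $\|\varphi\|_{\cH_u}$, a contradiction.

Since $\|\varphi\|_\cC\le C(u)\|\varphi\|_{\cH_u}$, the inequality of the theorem follows. An element of the kernel of $L_u$ in $\cH_u$ satisfies $B_u(\varphi)=0$, by \eqref{eq:weak} and density, so Step 2 gives the statement on the kernel.

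\step4{Minimizers.}
Let $u$ minimize $E$ at fixed $P_2$. On test functions, the differential of $P_2$ at $u$ is $\langle i\partial_2u,\cdot\rangle\ne0$, and the Hessian of $E-cP_2$ is $B_u$. The second order condition for a constrained minimum gives $B_u(h)\ge0$ for all $h\in C_c^\infty$ with $\langle i\partial_2u,h\rangle=0$. Hence $n^-(L_u)\le1$, and the theorem applies. \qed

\end{document}
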